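\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{bekezdes}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\calj}{\mathcal J}
\newcommand{\frs}{\mathfrak s}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\oS}{\overline{S}}
\newcommand{\tG}{\widetilde{G}}

\title{Optimal reduction theorem for lattice cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Reduction Theorem of L\'aszl\'o and N\'emethi computes the lattice cohomology of a negative definite plumbed rational homology sphere $M$ on a lattice whose rank is the number of `bad' vertices of a plumbing graph. We determine the smallest possible rank for every $M$. Let $\rho(M)$ be the first degree from which the reduced lattice cohomology vanishes. We prove that any graph of $M$ acquires, after some of its edges are blown up, a set of exactly $\rho(M)$ bad vertices. Hence the lattice can be reduced to rank $\rho(M)$, and no further. (The minimal resolution graph may need $2\rho(M)$ bad vertices.)

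We also prove that $\bH^q_{red}(M)\neq 0$ for every $q<\rho(M)$. In particular, $M$ has an almost rational graph if and only if $\bH^1(M)=0$, and this happens if and only if its Heegaard Floer homology is supported in one parity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $M$ be a rational homology sphere which is the link of a normal surface singularity, and let $G$ be one of its negative definite plumbing graphs. For each $spin^c$--structure $\frs$, N\'emethi \cite{N05,N08} defined the {\it lattice cohomology} $\bH^*(M,\frs)=\oplus_{q\geq0}\bH^q(M,\frs)$, building on work of Ozsv\'ath and Szab\'o \cite{OS}. It collects the cohomology of the sublevel sets of a quadratic function on a lattice which has one coordinate for each vertex of $G$. Zemke \cite{Z} proved that its homological version agrees with Heegaard Floer homology. We write $\bH^q_{red}(M)$ for the sum of the reduced modules over all $\frs$.

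A set of vertices is {\it bad} if $G$ becomes rational when their decorations are made sufficiently negative. Let $\nu(G)$ be the smallest size of such a set. The Reduction Theorem of L\'aszl\'o and N\'emethi \cite{LN} replaces the lattice by one of rank $\nu(G)$. Consequently
\begin{equation}\label{eq:van}
\bH^q_{red}(M)=0\quad\text{for } q\geq\nu(G),
\end{equation}
a fact proved earlier in \cite{N11} with exact sequences.

\subsection{}
It is natural to ask how far the rank can be reduced for a given $M$. A lattice of rank $r$ has no reduced cohomology in degrees $\geq r$. So no reduction of any kind can go below
$$\rho(M):=\min\{n\geq0\,:\,\bH^q_{red}(M)=0\text{ for all }q\geq n\}.$$

The equality $\rho(M)=\nu(G)$ holds for certain surgeries on connected sums of knots \cite{NR,LN}, and $\rho(M)=0$ characterizes rational graphs \cite{N05,N08}. In general $\nu(G)$ is too large: \cite[Theorem 6.2.2]{N11} improves (\ref{eq:van}) by one degree when the deletion of one bad vertex leaves at most $\nu(G)-2$ of them. The filtered Reduction Theorem of \cite{NFilt} again has rank $\nu(G)$. Reduction theorems under other hypotheses are known for the analytic lattice cohomology \cite{AN,NS}, which is a different invariant. We know of no earlier converse to (\ref{eq:van}) beyond the rational case.

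\subsection{}
We show that the lower bound $\rho(M)$ is always attained. (For the precise form see \ref{th:main}.)

\vspace{2mm}

\noindent{\bf Optimal Reduction Theorem.} {\it After finitely many blow ups of edges, $G$ has a bad set with $\rho(M)$ elements. Hence, for every $\frs$ there is an explicit weight function $\ochi$ with
$$\bH^*(M,\frs)\cong\bH^*(\Z^{\rho(M)},\ochi).$$
Moreover, $\bH^q_{red}(M)\neq0$ if and only if $0\leq q<\rho(M)$.}

\vspace{2mm}

The blow ups and the bad set are produced by an algorithm which only tests graphs for rationality. It finds $\rho(M)$ without computing any cohomology.

The statement concerns all $spin^c$--structures together. Unless $M$ is an integral homology sphere, an individual structure may have cohomology in fewer degrees (cf.\ \ref{ex:surg}). We do not determine these smaller ranges.

\subsection{}
The theorem has several consequences. First, $\rho(M)$ is also the largest number of non--rational pieces into which a blow up of $G$ can be cut. Second, $\rho(M)\leq\nu(G)\leq2\rho(M)$, and for every value of $\rho(M)$ the upper bound is attained by a minimal resolution graph. So the new rank can be half of the one which \cite{LN} provides for that graph.

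Third, the links which have an {\it almost rational} graph (that is, one with $\nu(G)\leq1$) are characterized by $\bH^1(M)=0$, or by the parity of their Heegaard Floer homology. Thus results proved for almost rational graphs, such as those of \cite{ABDS,DSS}, apply to every link with $\bH^1(M)=0$.

\subsection{}
The proof is an induction over graphs in which the decoration $-\infty$ is allowed. After blow ups we find a branch which is rational, but which stops being rational when a vertex decorated by $-\infty$ is attached. Such a branch costs at most one bad vertex. On the other hand, it turns a homology class of degree $q$ of the remaining graph into a class of degree $q+1$.

Several ingredients have predecessors. N\'emethi \cite[\S3]{N17} uses the fact that a very negative vertex decouples its branches, and he also considers the vertex created by blowing up the edge between two nodes as a possible bad vertex. The pair of filtrations in \ref{ss:raise}, and its additivity, come from knot lattice homology \cite{OSS}. The choice of the blow ups was suggested by the theory of $L$--space intervals \cite{HRRW,R}, although no result of that theory is used.

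\subsection{}
Section \ref{s:2} fixes the notation and quotes the facts we need. Section \ref{s:3} introduces the decoration $-\infty$, gives a short proof of the reduction along a bad set, and ends with the main theorem. The theorem is proved in Section \ref{s:4}. Section \ref{s:5} contains the applications and Section \ref{s:6} the examples.

\section{Background on lattice cohomology}\label{s:2}

\subsection{Plumbing graphs}
A {\it plumbing graph} will be a tree $G$, with vertex set $\calj$ and decorations $e_v\in\Z$, whose intersection form on $L=\oplus_{v\in\calj}\Z E_v$ is negative definite. Here $(E_v,E_v)=e_v$, and for $u\neq v$ the number $(E_u,E_v)$ is $1$ or $0$ according as $u$ and $v$ are adjacent or not. We write $x=\sum x_vE_v$ and order such cycles coordinatewise; $x>0$ means $x\geq0$ and $x\neq0$.

The set $Char$ consists of those $k\in L\otimes\Q$ for which $(k,x)+(x,x)\in2\Z$ for all $x\in L$. The $spin^c$--structures of the plumbed manifold $M$ correspond to the classes $k+2L$. Put $\chi_k(x)=-(x,x+k)/2$ and $a_v=\chi_k(E_v)$. Then
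\begin{equation}\label{eq:chi}
\chi_k(x)=\sum_{v}\Big(a_vx_v-e_v\binom{x_v}{2}\Big)-\sum_{\text{edges }uv}x_ux_v.
\end{equation}
The map $k\mapsto a$ is a bijection $Char\to\Z^\calj$, and we also write $\chi_a$ for $\chi_k$. The canonical class corresponds to $a={\bf 1}=(1,\ldots,1)$, and we abbreviate $\chi_{\bf 1}$ to $\chi$. A nonzero reduced cycle with connected support has $\chi=1$.

{\it Blowing up an edge} $uv$ inserts on it a new vertex with decoration $-1$, and lowers $e_u$ and $e_v$ by one. {\it Blowing up a vertex} $u$ attaches to it a new end--vertex with decoration $-1$, and lowers $e_u$ by one. Neither operation changes $M$. A {\it refinement} of $G$ is a graph obtained by finitely many (possibly zero) blow ups of edges.

By Artin's criterion \cite{A}, $G$ is {\it rational} if and only if $\chi(l)\geq1$ for all $l>0$. Rationality is a property of the singularity, so a graph is rational if and only if its blow up is.

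\subsection{The modules}
Let $f:\Z^r\to\Z$ be a function with finite sublevel sets. Divide $\R^r$ into unit cubes, and let $S_N(f)$ be the union of the closed cubes all of whose vertices satisfy $f\leq N$. Then
$$\bH^q(\Z^r,f)=\oplus_NH^q(S_N(f);\Z),\qquad \bH^q_{red}(\Z^r,f)=\oplus_N\widetilde H^q(S_N(f);\Z).$$
The summand with index $N$ has degree $2N$, and $U$ acts by restriction to $S_{N-1}(f)$. Set $S_N(G,k)=S_N(\chi_k)$ and $\bH^*(G,k)=\bH^*(L,\chi_k)$.

\begin{theorem}[{\cite[\S3--4]{N08}}]\label{th:known}
(a) Up to a shift of $N$, the module $\bH^*(G,k)$ depends only on $M$ and on the $spin^c$--structure $\frs$ of $k$. It is denoted by $\bH^*(M,\frs)$.

(b) If $G$ is rational, then $\bH^*_{red}(G,k)=0$ for every $k\in Char$. In other words, every non--empty $S_N(G,k)$ is acyclic.
\end{theorem}

\section{The optimal reduction}\label{s:3}

\subsection{Frozen vertices}
An {\it extended graph} is a finite tree with decorations $e_v\in\Z\cup\{-\infty\}$, such that the vertices with finite decoration span a negative definite form. A vertex with $e_v=-\infty$ is {\it frozen}. Blow ups and refinements are defined as before, with $-\infty-1=-\infty$. We write $G^B$ for the graph obtained by freezing all the vertices of a set $B$, and $G^v$ if $B=\{v\}$.

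Let $X(G)\subseteq\R^\calj$ be the cubical complex defined by $0\leq x_v\leq1$ for all frozen $v$, and let $L(G)$ be its set of lattice points. We define $\chi_a$ on $L(G)$ by (\ref{eq:chi}), omitting the terms $e_v\binom{x_v}2$ of the frozen vertices. Its sublevel sets are finite, and they define complexes $S_N(G,a)\subseteq X(G)$. If $y$ is supported on non--frozen vertices, then $(x,y)$ makes sense and
\begin{equation}\label{eq:add}
\chi_a(x+y)=\chi_a(x)+\chi_a(y)-(x,y).
\end{equation}
We call $G$ {\it rational} if $\chi(l)\geq1$ for all $l\in L(G)$ with $l>0$. By (\ref{eq:chi}), rationality is preserved when we pass to a connected subgraph, lower decorations, or freeze vertices. A graph all of whose vertices are frozen is rational.

\begin{lemma}\label{lem:approx}
Let $G_b$ be obtained from an extended graph $G$ by replacing each $-\infty$ by $-b$. For $b\gg0$ it is a plumbing graph, and the following hold.

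(a) For fixed $a$ and $N$, one has $S_N(G_b,a)=S_N(G,a)$ for $b\gg0$.

(b) $G$ is rational if and only if $G_b$ is rational for $b\gg0$.
\end{lemma}

\begin{proof}
Fix $b_0$ so large that $G_{b_0}$ is negative definite. The weight of $x$ in $G_b$ exceeds its weight in $G_{b_0}$ by $(b-b_0)\sum_{v\text{ frozen}}\binom{x_v}2$. This sum is zero on $L(G)$ and positive elsewhere. Only finitely many points have weight $\leq N$ in $G_{b_0}$, so (a) follows. Part (b) is the case $a={\bf 1}$, $N=0$.
\end{proof}

Hence the rationality of an extended graph is invariant under blow up. Furthermore, a rational extended graph stays rational if one decoration $-\infty$ is replaced by a sufficiently negative integer. Finally, a set $B$ of vertices of a plumbing graph is bad exactly when $G^B$ is rational. We take this as the definition of a {\it bad set} in an extended graph, and put
$$\nu(G)=\min\{|B|\,:\,G^B\text{ is rational}\},\qquad \nu_*(G)=\min\{\nu(\tG)\,:\,\tG\text{ refines }G\}.$$

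A {\it branch} at a vertex $p$ is a connected component $T$ of $G\setminus p$. Its {\it root} is the vertex $u\in T$ adjacent to $p$. Let $T^+$ be the subgraph spanned by $T$ and $p$, with $p$ frozen. For $l\in L(T)$ we have
\begin{equation}\label{eq:plus}
\chi(l+E_p)=\chi(l)+1-l_u.
\end{equation}

\begin{lemma}\label{lem:glue}
$G^p$ is rational if and only if $T^+$ is rational for every branch $T$ at $p$.
\end{lemma}

\begin{proof}
Each $T^+$ is a subgraph of $G^p$. Conversely, take $l>0$ in $L(G^p)$. If $l_p=0$, then $\chi(l)=\sum_T\chi(l|_T)$. If $l_p=1$, then $\chi(l)=1+\sum_T\big(\chi(l|_T+E_p)-1\big)$. If all the $T^+$ are rational, both expressions are $\geq1$.
\end{proof}

The next lemma is well known for plumbing graphs, cf.\ \cite{N05}.

\begin{lemma}\label{lem:zero}
Let $G$ be an extended graph.

(a) Write $x\in L(G)$ as $x^+-x^-$, where $x^\pm\geq0$ have disjoint supports. Then $\chi(x)\geq\chi(x^+)$.

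(b) If $G$ is not rational, then $S_0(G,{\bf 1})$ is disconnected.
\end{lemma}

\begin{proof}
(a) Let $y>0$ be supported on non--frozen vertices. By negative definiteness, $(y,E_v)<0$ for some $v$ in its support. Then $\chi(-y+E_v)=\chi(-y)+1+(y,E_v)\leq\chi(-y)$. By induction $\chi(-y)\geq0$. Therefore $\chi(x)=\chi(x^+)+\chi(-x^-)+(x^+,x^-)\geq\chi(x^+)$.

(b) If $x\leq0$ and $x_v=0$, then $\chi(x+E_v)\geq\chi(x)+1\geq1$ by (\ref{eq:chi}) and (a). So no edge of $S_0(G,{\bf 1})$ leaves the set $\{x\leq0\}$. But $S_0(G,{\bf 1})$ contains both $0$ and some $l>0$.
\end{proof}

\subsection{Reduction along a bad set}
Let $B$ be a bad set of a plumbing graph $G$, and let $\phi:\R^\calj\to\R^B$ be the projection. For $k\in Char$ and ${\bf i}\in\Z^B$ define
\begin{equation}\label{eq:ochi}
\ochi_k({\bf i})=\min\{\chi_k(x)\,:\,x\in L,\ \phi(x)={\bf i}\}.
\end{equation}
The following is the theorem of \cite{LN}. There it is stated for a distinguished representative $k$ of each class, for which the first quadrant of $\Z^B$ suffices. We include a proof, because frozen vertices make it very short.

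\begin{proposition}\label{prop:red}
The projection induces a graded $\Z[U]$--module isomorphism $\bH^*(G,k)\cong\bH^*(\Z^B,\ochi_k)$. In particular, $\rho(M)\leq|B|$.
\end{proposition}

\begin{proof}
Write $S_N=S_N(\chi_k)$ and $\oS_N=S_N(\ochi_k)$. Clearly $\phi(S_N)\subseteq\oS_N$. Let $Q$ be a closed cube of $\oS_N$, with smallest vertex ${\bf i}$ and with set of directions $I\subseteq B$. By (\ref{eq:ochi}), the space $S_N\cap\phi^{-1}(Q)$ is non--empty. We claim that it is acyclic.

Translation by $\sum_{v\in B}i_vE_v$ changes only the linear part and the constant term of $\chi_k$. It identifies our space with the part of some $S_{N'}(G^B,a)$ on which $x_v=0$ for all $v\in B\setminus I$. If we make $a_v$ very large for these $v$, that part is unchanged and becomes the whole of $S_{N'}(G^B,a)$. Since $G^B$ is rational, the claim follows from \ref{lem:approx} and \ref{th:known}(b).

Thus $\phi:S_N\cap\phi^{-1}(K)\to K$ is an isomorphism on cohomology when $K$ is a closed cube of $\oS_N$. By induction on the number of cubes, the Mayer--Vietoris sequence and the five lemma, the same holds for every subcomplex $K$, and so for $K=\oS_N$. These isomorphisms commute with the restriction maps. Finally, a compact polyhedron in $\R^r$ has no reduced cohomology in degrees $\geq r$.
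\end{proof}

\subsection{The main statement}

\begin{theorem}[{\bf Optimal Reduction Theorem}]\label{th:main}
Let $G$ be a plumbing graph with plumbed manifold $M$.

(a) Some refinement $\tG$ of $G$ has a bad set $B$ with $|B|=\rho(M)$. Hence, for every characteristic element $k$ of $\tG$, with $spin^c$--structure $\frs$,
$$\bH^*(M,\frs)\cong\bH^*(\Z^{\rho(M)},\ochi_k),$$
where $\ochi_k$ is given by (\ref{eq:ochi}) for the pair $(\tG,B)$.

(b) For every field $\F$ and every $0\leq q<\rho(M)$ there are $k$ and $N$ such that $\widetilde H^q(S_N(G,k);\F)\neq0$. In particular, $\bH^q_{red}(M)$ has positive rank.

(c) $\rho(M)$ is the minimum of $\nu$ over all plumbing graphs of $M$. It is also the smallest $r$ for which every $\bH^*(M,\frs)$ is the lattice cohomology of some weight function on $\Z^r$.
\end{theorem}

\section{The proof of the Optimal Reduction Theorem}\label{s:4}

In subsections \ref{ss:sharp}--\ref{ss:raise}, $G$ is an extended graph.

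\subsection{The first step. Sharp branches}\label{ss:sharp}

\begin{definition}
Let $T$ be a branch with root $u$, such that $T^+$ is not rational. We call $T$ {\it critical} if $T^u$ is rational, and {\it sharp} if $T$ itself is rational.
\end{definition}

\begin{proposition}\label{prop:sharp}
If $\nu(G)\geq2$, then some refinement of $G$ has a sharp branch.
\end{proposition}

\begin{proof}
No graph $G^p$ is rational, so by \ref{lem:glue} there are branches $T$ with $T^+$ non--rational. Choose one with the fewest vertices. Let it be a branch at $p$, with root $u$. The components of $T\setminus u$ are smaller branches, so $T^u$ is rational by \ref{lem:glue}. Hence $T$ is critical.

For any critical branch put
$$\mu(T)=\min\{\chi(l)-l_u\,:\,l\in L(T),\ l\geq0\}.$$
Since $T^u$ is rational, every $l>0$ with $l_u\leq1$ has $\chi(l)\geq1$. Together with (\ref{eq:plus}) and the non--rationality of $T^+$, this shows that $\mu(T)<0$, and that any $l$ which realizes $\mu(T)$ has $l_u\geq2$. If $T$ is not rational, we also put
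$$\lambda(T)=\min\{l_u\,:\,l\in L(T),\ l>0,\ \chi(l)\leq0\}\geq2.$$

Assume that $T$ is critical but not sharp. Then $u$ is not frozen. Blow up the edge $up$, and call the new vertex $w$. Let $T_1$ be the branch at $w$ with root $u$; it is $T$ with $e_u$ lowered by one. Let $T_2=T_1\cup w$ be the branch at $p$ with root $w$. The graph $T_1^u=T^u$ is rational. The graph $T_2^+$ is a blow up of $T^+$, so it is not rational. Moreover, $T_1^+=T_2^w$. Hence exactly one of $T_1$ and $T_2$ is critical.

\vspace{1mm}

\noindent{\bf I.} {\it $T_1$ is critical.} By (\ref{eq:chi}), $\chi_{T_1}(l)=\chi_T(l)+\binom{l_u}2$. Applying this to a cycle which realizes $\mu(T_1)$, we get $\mu(T_1)>\mu(T)$.

\vspace{1mm}

\noindent{\bf II.} {\it $T_2$ is critical.} For $l\in L(T)$ and $m\in\Z$, formula (\ref{eq:chi}) gives
$$\chi_{T_2}(l+mE_w)=\chi_T(l)+\binom{l_u-m}2.$$
Hence
$$\chi_{T_2}(l+mE_w)-m=\chi_T(l)-l_u+\binom{l_u-m+1}2,$$
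and so $\mu(T_2)\geq\mu(T)$. Now let $l$ realize $\lambda(T)$ and take $m=l_u-1$. The first identity shows that $T_2$ is not rational and that $\lambda(T_2)<\lambda(T)$.

\vspace{1mm}

Repeat the construction with the new critical branch, as long as it is not sharp. Since $\mu$ stays negative, case I occurs only finitely many times. Since $\lambda$ stays positive, case II occurs only finitely many times in a row. So we arrive at a sharp branch.
\end{proof}

\subsection{The cost of a rational branch}
For a branch $T$ at $p$ we write
$$G/T:=(G\setminus T)^p.$$

\begin{proposition}\label{prop:cost}
If $T$ is a rational branch, then $\nu_*(G)\leq\nu_*(G/T)+1$.
\end{proposition}

\begin{proof}
Any blow up of an edge of $G/T$ can be performed in $G$, and it leaves $T$ unchanged. So we may assume that $G/T$ has a bad set $B$ with $|B|=\nu_*(G/T)$. Then $p\notin B$, since $p$ is already frozen in $G/T$.

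Blow up the edge between the root of $T$ and $p$. Then blow up the edge between the newest vertex and $p$, and continue until $r\geq1$ vertices have been created. Let $w$ be the last of them. We claim that $B\cup\{w\}$ is bad for $r\gg0$. By \ref{lem:glue} it is enough to examine the two sides of $w$.

The graph spanned by $T$ and the $r$ new vertices is obtained from $T$ by $r$ blow ups of vertices. So it is rational, and it stays rational when $w$ is frozen.

The other side is $(G\setminus T)^B$, with $e_p$ replaced by $e_p-r$ and with the frozen end--vertex $w$ attached to $p$. If we freeze $p$, this graph becomes rational by \ref{lem:glue}, because $(G/T)^B$ and the edge $pw$ with frozen ends are rational. Hence it is rational for $r\gg0$.
\end{proof}

\subsection{A computation sequence in a sharp branch}
Let $T$ be a sharp branch with root $u$. For $t\in L(T)$ put
$$V(t)=(V_0(t),V_1(t)):=(\chi(t),\,\chi(t)-t_u)\in\Z^2.$$
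For a cube $\sigma$ of $X(T)$, let $V(\sigma)$ be the coordinatewise maximum of $V$ over its vertices. We use two orders on $\Z^2$: the coordinatewise order $\leq$, and the lexicographic order $\preceq$, in which the first coordinates are compared first. Both are invariant under translation, and $\leq$ implies $\preceq$.

\begin{lemma}\label{lem:path}
(a) $V(t)\succeq(0,0)$ for every $t\in L(T)$.

(b) There is an edge path $\gamma$ in $X(T)$, from the origin $o$ to a point $z$, such that $V(z)\leq(1,-1)$ and $V\leq(1,0)$ on all the cubes of $\gamma$.
\end{lemma}

\begin{proof}
(a) By \ref{lem:zero}(a) and the rationality of $T$, we have $\chi(t)\geq0$, and equality forces $t\leq0$. In that case $V_1(t)=-t_u\geq0$.

(b) We use Laufer's algorithm \cite{L}. Go from $o$ to $E_u$. Then add the other $E_v$ one at a time, keeping the support connected, until $\sum_{v\in T}E_v$ is reached. All these cycles have $\chi=1$. After this, whenever the current cycle $t$ has $(t,E_v)>0$ for a non--frozen $v$, add $E_v$. By (\ref{eq:add}) this does not increase $\chi$. The sublevel sets of $\chi$ are finite, so the process stops, at a cycle $z$. Every vertex of the path other than $o$ has $\chi\leq1$ and $t_u\geq1$. It remains to prove that $z_u\geq2$.

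Suppose that $z_u=1$. We show by induction on $l_u$ that $\chi(l)\geq l_u$ for all $l\geq0$ in $L(T)$. For $l_u=0$ this follows from rationality. For $l_u\geq1$ put $l'=\min\{l,z\}>0$ and $l''=l-l'$. If $v$ is in the support of $l''$, then $l_v>z_v\geq1$. So $v$ is not frozen and $l'_v=z_v$, whence $(l',E_v)\leq(z,E_v)\leq0$. Since $l''_u=l_u-1$, we obtain
$$\chi(l)=\chi(l')+\chi(l'')-(l',l'')\geq1+(l_u-1).$$
By (\ref{eq:plus}), $T^+$ is then rational. This is a contradiction.
\end{proof}

\subsection{Raising the degree}\label{ss:raise}
All chains and homology groups in this subsection have coefficients in a fixed field $\F$.

\begin{proposition}\label{prop:raise}
Let $T$ be a sharp branch of $G$ at $p$, and let $q\geq0$. If $\widetilde H_q(S_N(G/T,a'))\neq0$ for some $a'$ and $N$, then $H_{q+1}(S_i(G,a))\neq0$ for some $a$ and $i$.
\end{proposition}

The proof occupies the rest of this subsection.

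\begin{bekezdes}{\bf An extremal chain.}
Write $X(G/T)=Y\times[0,1]$, where the second factor is the coordinate of $p$. The complex $Y$ is contractible. For a lattice point $y$ of $Y$ put
$$W(y)=(W_0(y),W_1(y)):=(\chi_{a'}(y),\,\chi_{a'}(y+E_p)).$$
Extend $W$ to cubes by the coordinatewise maximum, and call it the {\it biweight}. Let $Y_\epsilon$ be the union of the cubes with $W_\epsilon\leq N$, for $\epsilon=0,1$. Then
$$S_N(G/T,a')=(Y_0\times0)\,\cup\,\big((Y_0\cap Y_1)\times[0,1]\big)\,\cup\,(Y_1\times1).$$
This double mapping cylinder is homotopy equivalent to $D=Y_0\cup Y_1$. Hence $H_{q+1}(Y,D)\cong\widetilde H_q(D)\neq0$.

A cube lies outside $D$ exactly when $W\geq(N+1,N+1)$, and such biweights are well ordered by $\preceq$. Fix a nonzero class in $H_{q+1}(Y,D)$. Represent it by a cubical chain $c$ which involves no cube of $D$, and whose $\preceq$--largest biweight $(i,j)$ is as small as possible. Let $x$ be the part of $c$ of biweight exactly $(i,j)$.

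No cube of biweight $(i,j)$ occurs in $\partial c$, since $\partial c$ lies in $D$. No such cube occurs in $\partial(c-x)$ either, since the cubes of $c-x$ and their faces have biweights $\prec(i,j)$. So none occurs in $\partial x$, and we can write
\begin{equation}\label{eq:ab}
\partial x=\alpha+\beta,\qquad W\leq(i-1,j)\text{ on }\alpha,\qquad W\leq(i,j-1)\text{ on }\beta.
\end{equation}
Furthermore,
\begin{equation}\label{eq:min}
\text{$\partial x$ is not the boundary of a chain with all biweights $\prec(i,j)$.}
\end{equation}
Indeed, suppose that $\partial x=\partial x'$ for such a chain $x'$. Then $x-x'$ is a cycle of positive dimension in $Y$, hence a boundary. So $c-x+x'$, with its cubes in $D$ omitted, represents the same class as $c$. This contradicts the choice of $(i,j)$.
\end{bekezdes}

\begin{bekezdes}{\bf A cycle in the product.}
Give the cube $\sigma\times\tau$ of $X(T)\times Y$ the biweight $V(\sigma)+W(\tau)$. Let $P(m,n)$ be the union of the cubes of biweight $\leq(m,n)$. Regard the path of \ref{lem:path} as a $1$--chain with $\partial\gamma=z-o$, and set
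$$\zeta=z\times\alpha+o\times\beta-\gamma\times\partial\alpha.$$
Using $\partial\beta=-\partial\alpha$, we compute
\begin{equation}\label{eq:two}
\zeta=\partial(o\times x+\gamma\times\alpha)=\partial(z\times x-\gamma\times\beta).
\end{equation}
By \ref{lem:path}(b) and (\ref{eq:ab}), the chain $o\times x+\gamma\times\alpha$ lies in $P(i,j)$, and the chain $z\times x-\gamma\times\beta$ lies in $P(i+1,j-1)$. Hence $\zeta$ is a $q$--cycle in the intersection $P(i,j-1)$, and it bounds in both of the larger complexes.

We claim that $\zeta$ does not bound in $P(i,j-1)$. Let $\pi$ be the chain map induced by the projection to $Y$. It sends $\sigma\times\tau$ to $\tau$ if $\sigma$ is a vertex, and to zero otherwise. Thus $\pi\zeta=\partial x$. If $t\times\tau$ lies in $P(i,j-1)$ for a vertex $t$, then \ref{lem:path}(a) gives
$$W(\tau)\preceq V(t)+W(\tau)\preceq(i,j-1)\prec(i,j).$$
So if $\zeta=\partial\xi$ in $P(i,j-1)$, then $\partial x=\partial(\pi\xi)$ contradicts (\ref{eq:min}).
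\end{bekezdes}

\begin{bekezdes}{\bf The choice of the linear term.}
Put $a_v=1$ for $v\in T$, $a_p=a'_p+i-j+1$, and $a_v=a'_v$ for the other vertices. For lattice points $t$ of $X(T)$ and $y$ of $Y$, formula (\ref{eq:chi}) gives
\begin{align*}
\chi_a(t+y)&=V_0(t)+W_0(y),\\
\chi_a(t+y+E_p)&=V_1(t)+W_1(y)+i-j+1,
\end{align*}
whatever the value of $e_p$. Let $S=S_i(G,a)$. Its slice at $p$--coordinate $0$ contains $P(i,j)$. Its slice at $1$ contains $P(i+1,j-1)$. Its slice at any value strictly between $0$ and $1$ equals $P(i,j-1)$.

Cut $S$ along the slice at $1/2$ into two closed halves $S_-$ and $S_+$. The class of $\zeta$ is nonzero in $H_q(S_-\cap S_+)$. By (\ref{eq:two}) it vanishes in $H_q(S_-)$ and in $H_q(S_+)$. The exact sequence
$$H_{q+1}(S)\longrightarrow H_q(S_-\cap S_+)\longrightarrow H_q(S_-)\oplus H_q(S_+)$$
shows that $H_{q+1}(S)\neq0$. This proves Proposition \ref{prop:raise}.\qed
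\end{bekezdes}

\subsection{The algorithm and the end of the proof}\label{ss:alg}
Let $G$ be a plumbing graph. Set $G_0=G$, and construct extended graphs $G_1,G_2,\ldots$ as follows.
\begin{itemize}
\item If $\nu(G_s)\leq1$, stop.
\item Otherwise, use \ref{prop:sharp} to replace $G_s$ by a refinement which has a sharp branch $T_s$, at a vertex $p_s$. Put $G_{s+1}=G_s/T_s$.
\end{itemize}
Every blow up made in $G_s$ is also made in $G_0,\ldots,G_{s-1}$. This does not change $T_r^+$ for $r<s$. So $T_r$ remains sharp, and the relation $G_{r+1}=G_r/T_r$ remains true.

Assume that $G_q$ has been constructed and is not rational. By \ref{lem:zero}(b), one of its sublevel sets has $\widetilde H_0\neq0$. Applying \ref{prop:raise} $q$ times, we find a sublevel set of the plumbing graph $G_0$ with $\widetilde H_q(\,\cdot\,;\F)\neq0$. By \ref{th:known}(a) and the universal coefficient theorem,
\begin{equation}\label{eq:nonvan}
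\text{$\widetilde H^q(S_N(G,k);\F)\neq0$ for some $k$ and $N$.}
\end{equation}
Taking $\F=\Q$, we see that $q<\rho(M)$. In particular, the algorithm stops, say at $G_m$.

Put $n=m+\nu(G_m)$, where $\nu(G_m)\in\{0,1\}$. The graph $G_q$ is non--rational for every $q<n$. So (\ref{eq:nonvan}) holds for all $q<n$, and $n\leq\rho(M)$. On the other hand, \ref{prop:cost} applied $m$ times gives $\nu_*(G)\leq\nu_*(G_0)\leq n$. Finally, \ref{prop:red} and \ref{th:known}(a) give $\rho(M)\leq\nu_*(G)$. Therefore
$$\nu_*(G)=n=\rho(M).$$
This proves (a) and (b) of Theorem \ref{th:main}; the bad set itself is constructed in the proof of \ref{prop:cost}. Part (c) follows from (a), from \ref{prop:red}, and from the vanishing of reduced cohomology in degrees $\geq r$ for compact polyhedra in $\R^r$.\qed

\section{Applications. Non--rational pieces and almost rational links}\label{s:5}

\subsection{A dual formula}
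Let $P$ be a set of vertices of a plumbing graph $G$. For each component $C$ of $G\setminus P$, take the subgraph spanned by $C$ and its neighbours in $P$, and freeze those neighbours. We call these extended graphs the {\it pieces} of $G$ along $P$. By repeated use of \ref{lem:glue}, $G^P$ is rational if and only if all the pieces are.

\begin{corollary}\label{cor:pack}
$\rho(M)$ is the maximum, over all refinements of $G$ and all sets $P$, of the number of non--rational pieces. In particular, if $G$ has $n$ non--rational pieces along some $P$, then $\bH^q_{red}(M)\neq0$ for all $q<n$.
\end{corollary}

\begin{proof}
Let $G'$ be a refinement of $G$, and let $P$ be a set of its vertices. By \ref{th:main}, some refinement $\tG$ of $G'$ has a bad set $B$ with $\rho(M)$ elements. Each piece $Q$ of $G'$ is refined to a piece $\widetilde Q$ of $\tG$. If $\widetilde Q\setminus P$ misses $B$, then $\widetilde Q$ is a subgraph of $\tG^{B\cup P}$, so $Q$ is rational. The sets $\widetilde Q\setminus P$ are pairwise disjoint. Hence at most $\rho(M)$ pieces are non--rational.

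For the opposite inequality, take the final graph $G_0$ of \ref{ss:alg} and $P=\{p_0,\ldots,p_{m-1}\}$. The graphs $T_0^+,\ldots,T_{m-1}^+,G_m$ are subgraphs of $G_0^P$. They cover all its edges, and they meet only in vertices of $P$. Exactly $\rho(M)$ of them are non--rational, and each of these contains a non--rational piece.
\end{proof}

Here is a simple source of such pieces. Suppose that a non--frozen vertex $v$ has valency $\delta_v\geq2-e_v$. The cycle $l=2E_v+\sum_{u\text{ adjacent to }v}E_u$ satisfies
\begin{equation}\label{eq:star}
\chi(l)=2-e_v-\delta_v\leq0,
\end{equation}
even if the neighbours of $v$ are frozen. So every bad set contains $v$. Moreover, if $G$ has $n$ pairwise non--adjacent vertices of this kind, then $\bH^q_{red}(M)\neq0$ for all $q<n$.

\subsection{Comparison with a fixed graph}

\begin{corollary}\label{cor:two}
Every plumbing graph $G$ of $M$ satisfies $\rho(M)\leq\nu(G)\leq2\rho(M)$.
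\end{corollary}

\begin{proof}
The first inequality is \ref{prop:red}. Let $(\tG,B)$ be as in \ref{th:main}(a). Let $P$ consist of the vertices of $G$ which belong to $B$, together with both ends of each edge of $G$ on which a vertex of $B$ was inserted. Then $|P|\leq2\rho(M)$. An edge with both ends in $P$ belongs to no piece. So the refinement of each piece of $G$ along $P$ is a subgraph of the rational graph $\tG^{B\cup P}$. Hence $P$ is a bad set of $G$.
\end{proof}

\subsection{Almost rational links}
Let $HF^-(M,\frs)$ denote Heegaard Floer homology with coefficients in $\Z/2$. By \cite[Theorem 1.1]{Z}, after completion with respect to $U$ it is isomorphic, as a relatively graded module, to the lattice homology $\oplus_{q,N}H_q(S_N(G,k);\Z/2)$. Here the summand with indices $(q,N)$ has degree $q-2N$.

\begin{corollary}\label{cor:AR}
The following are equivalent:
\begin{itemize}
\item[(i)] $M$ has an almost rational plumbing graph;
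\item[(ii)] every plumbing graph of $M$ has an almost rational refinement;
\item[(iii)] $\bH^1(M,\frs)=0$ for every $\frs$;
\item[(iv)] for every $\frs$, $HF^-(M,\frs)$ is supported in degrees of one parity.
\end{itemize}
\end{corollary}

\begin{proof}
By \ref{th:main}, each of (i), (ii), (iii) is equivalent to $\rho(M)\leq1$. If $\rho(M)\leq1$, the lattice homology is concentrated in $q=0$, and (iv) holds. If $\rho(M)\geq2$, apply \ref{th:main}(b) with $\F=\Z/2$. For some $\frs$ the lattice homology is nonzero for both $q=0$ and $q=1$, so (iv) fails.
\end{proof}

\section{Examples}\label{s:6}

\subsection{The rank can be halved}
Consider the following graph $\Gamma$, in which all six end--vertices have decoration $-4$.

\begin{center}
\begin{picture}(160,70)(0,0)
\put(55,35){\circle*{4}}\put(105,35){\circle*{4}}
\put(15,35){\circle*{4}}\put(145,35){\circle*{4}}
\put(15,55){\circle*{4}}\put(145,55){\circle*{4}}
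\put(15,15){\circle*{4}}\put(145,15){\circle*{4}}
\put(15,35){\line(1,0){130}}
\put(55,35){\line(-2,1){40}}\put(55,35){\line(-2,-1){40}}
\put(105,35){\line(2,1){40}}\put(105,35){\line(2,-1){40}}
\put(58,46){\makebox(0,0){$-2$}}\put(100,46){\makebox(0,0){$-2$}}
\end{picture}
\end{center}

It is negative definite, since $(2-\frac34)^2>1$. Take $n\geq1$ copies of $\Gamma$, and join one end--vertex of each copy to a new vertex $c$ with $e_c\ll0$. The resulting graph $\Gamma_n$ has no $(-1)$--vertex, so it is the minimal good resolution graph of its link $M_n$. By (\ref{eq:star}), every bad set contains all $2n$ vertices with decoration $-2$.

Now blow up the middle edge of each copy, and freeze $c$ and the $n$ new vertices. Each piece consists of a $(-3)$--vertex $v$ with three $(-4)$--neighbours and one frozen neighbour, possibly with $c$ attached to one of the $(-4)$--vertices. Laufer's algorithm, started from the sum $E$ of all the vertices of the piece, adds $E_v$ once and stops. At this step $(E,E_v)=1$, so the piece is rational by Laufer's criterion \cite{L}. Hence, for $e_c\ll0$, the $n$ new vertices form a bad set. Together with \ref{cor:two} this gives
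$$\nu(\Gamma_n)=2n,\qquad\rho(M_n)=n.$$
The reduction of \cite{LN} for $\Gamma_n$ has rank at least $2n$. Theorem \ref{th:main} gives rank $n$, and shows that $\bH^q_{red}(M_n)\neq0$ exactly for $q<n$.

\subsection{The example of L\'aszl\'o and N\'emethi}
The graph of \cite[\S6]{LN} has two nodes, which are not adjacent and have decoration $-1$ and valency $3$. They form a bad set. By (\ref{eq:star}) and \ref{cor:pack}, $\rho(M)=2$. So $\bH^1(M)\neq0$, in agreement with the computation given there, and no graph of this manifold is almost rational.

\subsection{The role of the $spin^c$--structures}\label{ex:surg}
Let $K$ be the connected sum of $n\geq2$ copies of the $(2,3)$--torus knot, and let $M=S^3_{-d}(K)$ with $d\geq2$. This manifold has a graph with $n$ bad vertices, and $\bH^{n-1}_{red}(M)=\Z$, see \cite{NR} and \cite[\S1]{LN}. Thus $\rho(M)=n$, but only one of the $d$ $spin^c$--structures has cohomology in degree $n-1$. Hence Theorem \ref{th:main}(b) cannot be asserted for each $spin^c$--structure separately.

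\begin{thebibliography}{99}

\bibitem{AN} T. \'Agoston and A. N\'emethi, Analytic lattice cohomology of surface singularities, arXiv:2108.12294.

\bibitem{ABDS} A. Alfieri, J. A. Baldwin, I. Dai and S. Sivek, Instanton Floer homology of almost-rational plumbings, arXiv:2010.03800.

\bibitem{A} M. Artin, Some numerical criteria for contractability of curves on algebraic surfaces, {\it Amer. J. Math.} {\bf 84} (1962), 485--496.

\bibitem{DSS} I. Dai, H. Sasahira and M. Stoffregen, Lattice homology and Seiberg--Witten--Floer spectra, arXiv:2309.01253.

\bibitem{HRRW} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson, L-spaces, taut foliations, and graph manifolds, {\it Compos. Math.} {\bf 156} (2020).

\bibitem{LN} T. L\'aszl\'o and A. N\'emethi, Reduction theorem for lattice cohomology, {\it Int. Math. Res. Not.} (2015); arXiv:1302.4716.

\bibitem{L} H. B. Laufer, On rational singularities, {\it Amer. J. Math.} {\bf 94} (1972), 597--608.

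\bibitem{N05} A. N\'emethi, On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds, {\it Geom. Topol.} {\bf 9} (2005), 991--1042.

\bibitem{N08} A. N\'emethi, Lattice cohomology of normal surface singularities, {\it Publ. Res. Inst. Math. Sci.} {\bf 44} (2008), 507--543.

\bibitem{N11} A. N\'emethi, Two exact sequences for lattice cohomology, {\it Contemp. Math.} {\bf 546} (2011); arXiv:1001.0640.

\bibitem{N17} A. N\'emethi, Links of rational singularities, L-spaces and LO fundamental groups, {\it Invent. Math.} {\bf 210} (2017); arXiv:1510.07128.

\bibitem{NFilt} A. N\'emethi, Filtered lattice homology of surface singularities, arXiv:2307.16581.

\bibitem{NR} A. N\'emethi and F. Rom\'an, The lattice cohomology of $S^3_{-d}(K)$, {\it Contemp. Math.} {\bf 566} (2012).

\bibitem{NS} A. N\'emethi and G. Schefler, Lattice homology of integrally closed submodules and Artin algebras, arXiv:2603.26189.

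\bibitem{OSS} P. Ozsv\'ath, A. I. Stipsicz and Z. Szab\'o, Knots in lattice homology, {\it Comment. Math. Helv.} {\bf 89} (2014).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, On the Floer homology of plumbed three-manifolds, {\it Geom. Topol.} {\bf 7} (2003), 185--224.

\bibitem{R} S. D. Rasmussen, L-space intervals for graph manifolds and cables, {\it Compos. Math.} {\bf 153} (2017).

\bibitem{Z} I. Zemke, The equivalence of lattice and Heegaard Floer homology, arXiv:2111.14962.

\end{thebibliography}

\end{document}
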